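\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newtheorem{oq}{Open Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{The $1/c$ Routing Exponent is Not Tight in DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A routing with congestion $c$ connects demand pairs in a graph by paths, with at most $c$ paths on any edge. In an $n$ node directed graph, randomized rounding of the flow relaxation routes a near-optimal number of pairs up to a factor $O(n^{1/c})$, while the known lower bounds have the form $n^{1/(3c+O(1))}$. The gap has been open since 2007, even in acyclic graphs.

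Our main result is that randomized rounding is not optimal in DAGs. For all constants $c$ and $\eps>0$, we give an $O(n^{1/(2c)+\eps})$ approximation; at congestion two, the exponent drops from $1/2$ to $1/4$. The same guarantee holds when every pair must be routed on a shortest path. For that problem we prove an integrality gap of $n^{1/(2c+2)-o(1)}$, which settles the exponent of the relaxation at $(1+o(1))/(2c)$ as $c$ grows. For unrestricted paths we improve the gap to $n^{1/(3c+4)-o(1)}$.

The algorithm rests on an \emph{uncrossing theorem}: any $N$ paths of low congestion in a DAG can be rerouted, still with low congestion, so that only about $N\cdot\min\{N,\sqrt n\}$ different sets of paths appear together on an edge.
\end{abstract}

\section{Introduction}

A \emph{routing with congestion $c$} selects some of the demand pairs of a graph and connects each by a path, so that no edge lies on more than $c$ paths. The goal is to select as many pairs as possible. The case $c=1$ is the Edge-Disjoint Paths problem, and larger values of $c$ measure what can be bought with a little extra capacity.

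The basic tool is the multicommodity flow relaxation, together with the randomized rounding of Raghavan and Thompson \cite{RT87}. Suppose each flow path is kept with probability $p$ times its weight. An edge on a kept path is then overloaded with probability about $p^c$. A path has fewer than $n$ edges, so $p\approx n^{-1/c}$ is safe. This gives an $O(n^{1/c})$ approximation \cite{Sri97,KS04}. In undirected graphs one can do far better: Chuzhoy and Li \cite{CL16} obtain a polylogarithmic ratio already at congestion two.

Directed graphs are harder. Chuzhoy, Guruswami, Khanna, and Talwar \cite{CGKT07,CK06} proved $n^{\Omega(1/c)}$ hardness of approximation, and an integrality gap of $\Omega(n^{1/(3c+11)})$ on layered acyclic instances.\footnote{Some of this work allows only $c-1$ paths per edge. Theorem \ref{thm:gap} is an improvement under either convention.} For $c=1$ the picture in DAGs is complete. Chekuri, Khanna, and Shepherd \cite{CKS06} gave an $O(\sqrt n)$ approximation, and Chalermsook, Laekhanukit, and Nanongkai \cite{CLN14} proved $n^{1/2-\eps}$ hardness. For larger $c$, a factor of three in the exponent separates the two sides. Closing it is listed as an open problem in \cite{CLN14}, which refers back to \cite{CGKT07}.

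\begin{oq}\label{oq}
Is randomized rounding essentially optimal for directed routing? That is, is the right exponent $(1-o(1))/c$ as the constant $c$ grows?
\end{oq}

There are reasons to expect a positive answer. The rounding analysis is tight for general packing programs. The answer at $c=1$ also fits the formula $1/(c+1)$, which is what rounding gives for node capacities once long and short paths are treated separately. Meanwhile, routing with congestion in DAGs has been studied from the side of exact algorithms, both for arbitrary paths \cite{AKMR19} and for shortest paths \cite{AW20,AW23}. That work does not address the approximation ratio.

\subsection{Our Results}

We treat arbitrary paths and shortest paths together. The input is a simple $n$ node DAG with nonnegative edge lengths, and a set of distinct demand pairs $(s_i,t_i)$ with $s_i\ne t_i$. A path is \emph{valid} if it is a shortest path between its endpoints, and routings must use valid paths. When all lengths are zero, this is the ordinary problem.

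The \emph{flow relaxation} puts nonnegative weights on the valid paths of the demand pairs, with total weight at most $1$ per edge and per pair. Let $F$ be the largest possible total weight. No routing with congestion $c$ serves more than $cF$ pairs.

Our first result answers Open Question \ref{oq} negatively for DAGs.

\begin{theorem}\label{thm:main}
For all constants $c\ge1$ and $\eps>0$, there is a randomized polynomial time algorithm that, in any DAG, routes
$$\Omega\left(\frac{F}{\min\{F,\sqrt n\}^{1/c}\cdot n^{\eps}}\right)$$
pairs with congestion $c$. In particular, it is an $O(n^{1/(2c)+\eps})$ approximation.
\end{theorem}

The exponent $1/(2c)$ is smaller than $1/(c+1)$ for every $c\ge2$. By splitting nodes, the theorem also holds for node capacities.

The theorem follows from a structural statement. Given a list of paths, the \emph{bundle} of an edge is the set of indices of the paths that use it. To \emph{reroute} the list is to replace each path by a valid path with the same endpoints.

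\begin{theorem}[Uncrossing]\label{thm:uncross}
For all $\eps>0$, any $N\le n^3$ valid paths of congestion $O(\log n)$ in an $n$ node DAG can be rerouted, in randomized polynomial time, so that their congestion is $O(n^\eps)$ and there are only $O(N\cdot\min\{N,\sqrt n\}\cdot n^\eps)$ distinct bundles.
\end{theorem}

Finally, we ask how much further the relaxation can be pushed.

\begin{theorem}\label{thm:gap}
For every constant $c\ge1$, there is an infinite family of DAGs in which every routing with congestion $c$ serves at most $F/n^{1/(2c+2)-o(1)}$ pairs. There is also such a family with all lengths zero, in which the bound is $F/n^{1/(3c+4)-o(1)}$.
\end{theorem}

Thus, for shortest path routing, the gap exponent lies between $1/(2c+2)$ and $1/(2c)$. For the ordinary problem we do not determine it: the ratio between the upper and lower exponents falls from $3$ to $3/2$ as $c$ grows. Our algorithm does not cover digraphs with cycles.

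\section{The Algorithm}

This section proves Theorems \ref{thm:main} and \ref{thm:uncross}. We begin with an overview. Throughout, $n$ is sufficiently large, and asymptotic notation may hide dependence on $c$ and $\eps$. The running time is analyzed in Appendix \ref{app:time}.

\subsection{Technical Overview}

Randomized rounding pays for each edge of a path separately. But two edges with the same bundle are overloaded together, so it is enough to pay once per bundle. If $N$ paths create only $N\sqrt n$ bundles, then a typical path behaves as if it had length $\sqrt n$, and Theorem \ref{thm:main} follows.

Without capacities, few bundles are easy to get. One makes any two paths intersect in a single subpath, which leaves $O(N^2)$ branchings; this is a standard step for distance preservers \cite{CE06}. With capacities, that step can pile all the paths onto one edge. For single-commodity flows, bounds on the number of merging points are known from network coding \cite{LSB06}. Our difficulty is that each path must keep its own endpoints. We proceed as follows.

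\begin{enumerate}
\item (\emph{Forgetting the commodities.}) When two paths meet twice, flow can be shifted between them in either direction. We show that, locally, the multicommodity constraints therefore amount to only about $N^2$ linear constraints on the \emph{total} flow.
\item (\emph{Narrowing.}) We minimize a potential that charges for merges and for heavy edges. Having few constraints, we can use the second order condition at the minimum. It implies that most of the flow lies in a few long \emph{blocks}, each with a small boundary.
\item (\emph{Collapsing.}) The load inside a block is bounded by the flow on its boundary. So we may ignore capacities there and move to an extreme point, in the style of Beck and Fiala \cite{BF81}. This removes almost all merges inside the blocks.
\item (\emph{Path grouping.}) Iterating these steps gives about $N^2$ bundles. For $N>\sqrt n$, a second extreme point argument first separates the paths into nearly edge-disjoint groups of $\sqrt n$.
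\end{enumerate}

\subsection{Starting Point}

A \emph{circulation} on a directed graph $H$ is a real edge vector, with entries of either sign, whose net inflow is zero at every node. Circulations form a vector space $Z(H)$, and we write $\rank(H)$ for its dimension. A vector $z$ is \emph{free} at a point $f$ of a polytope if $f\pm\eta z$ both lie in the polytope for some $\eta>0$. The free vectors form a subspace, which is trivial at a vertex.

Let $P_1,\dots,P_N$ be valid paths in a DAG, with union $H$. Their \emph{flow polytope} $\cK$ consists of all sums $\phi_1+\dots+\phi_N$, where $\phi_i$ is a convex combination of indicator vectors of valid paths in $H$ with the same endpoints as $P_i$. To \emph{sample} from $f=\sum_i\phi_i$ is to draw one path from each $\phi_i$ independently. The expected number of sampled paths on an edge $e$ is $f(e)$. By a Chernoff bound, the congestion is $O(\max_e f(e)+\log n)$ with high probability.

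\begin{lemma}\label{lem:free}
Let $0<\tau\le1$, and let $f\in\cK$ satisfy $f(e)\ge\tau$ on every edge of $H$. Then the circulations that are free at $f$ have codimension at most
$$\left\lceil (2N/\tau)\ln(2|E(H)|)\right\rceil^2$$
in $Z(H)$.
\end{lemma}

The proof is in Appendix \ref{app:free}. To keep the hypothesis true as the flow changes, we will always leave a $\tau$ fraction of the current flow in place.

\subsection{Narrowing}

The next two subsections concern a single commodity. A \emph{network} is a DAG whose sources and sinks, called \emph{terminals}, have degree one, and in which every other node has in-degree one or out-degree one. A \emph{merge} is a node of in-degree at least two, and a \emph{split} is a node of out-degree at least two. A \emph{segment} is a maximal path whose interior nodes have degree two. The \emph{size} of a network is its number of segments. Counting degrees shows that a network $H$ with $t$ terminals satisfies
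\begin{equation}\label{eq:size}
\rank(H)\le \mathrm{size}(H)\le 3\rank(H)+2t .
\end{equation}

A \emph{flow} $g$ is a nonnegative edge vector conserved at all non-terminals. It is constant along each segment, and its support is again a network. The \emph{size} of $g$ is the size of its support, and its \emph{load} is $\max_e g(e)$.

\begin{definition}
A polytope $\cQ$ of flows on a network is \emph{$R$-flexible} if
\begin{enumerate}
\item there are at most $R$ terminals, and all members of $\cQ$ have the same positive values on the terminal edges; and
\item at each $g\in\cQ$, the free circulations have codimension at most $R$ in $Z(\supp g)$.
\end{enumerate}
\end{definition}

A \emph{boundary segment} of a set of nodes is a segment with exactly one end in the set.

\begin{lemma}\label{lem:narrow}
Let $\cQ$ be $R$-flexible, and let $g_0\in\cQ$ have load at most $u$ and size at most $M$, where $M\ge R$. For any $\beta\ge1$, there is a $g\in\cQ$ with $\supp g\subseteq\supp g_0$ and load at most $u\ln(5M)$, and there are $O(\sqrt{RM})$ disjoint sets of merges and splits of $\supp g$, called \emph{blocks}, such that:
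\begin{enumerate}
\item each block has at most $2\beta+2$ boundary segments, and
\item only $O(M/\beta+\sqrt{RM})$ segments have no end in a block.
\end{enumerate}
\end{lemma}

We prove this in four steps. Scale so that $u=1$, and consider only members of $\cQ$ supported in $\supp g_0$.

\paragraph{The Potential}
A segment is a \emph{peak} if it runs from a merge or source to a split or sink. It is a \emph{valley} if it runs from a split to a merge. Deleting the peaks and valleys leaves in-trees, which branch only at merges, and out-trees, which branch only at splits. Each of these trees touches exactly one peak, at its root. In particular, the load of a flow is attained on a peak, and deleting only the valleys leaves a forest.

Let $S$ be the support of a member of $\cQ$. For $g\in\cQ$ supported in $S$, define
$$\Psi_S(g)=\sum_v\left[\Big(\sum_{e\text{ into }v}g(e)\Big)^2-\sum_{e\text{ into }v}g(e)^2\right]+\sum_{P\text{ peak of }S}\exp(g(P)).$$
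Each bracket is nonnegative, and vanishes unless $v$ is a merge. Each peak of $\supp g$ contains a peak of $S$, and so $\Psi_{\supp g}(g)\le\Psi_S(g)$. Hence the minimum over all pairs $(S,g)$ is attained with $S=\supp g$. Fix such a minimizer.

The potential of $g_0$ is at most $M+eM$, so $\Psi_S(g)\le5M$. This gives the load bound. Setting $a_P=\exp(g(P))+2$ for each peak $P$, it also gives
\begin{equation}\label{eq:budget}
\sum_P a_P=O(M).
\end{equation}
For $z\in Z(S)$, define the quadratic form
$$Q(z)=\sum_{P\text{ peak}}a_P\,z(P)^2-\sum_{W\text{ valley}}z(W)^2 .$$

\begin{claim}\label{cl:index}
Any subspace of $Z(S)$ on which $Q\le0$ has dimension at most $R$.
\end{claim}

\begin{proof}
In the first sum of $\Psi_S$, the squared flow of a segment is added if the segment starts at a merge, and subtracted if it ends at a merge. Circulations vanish on segments that touch a terminal. So the second derivative of $\Psi_S$ in the direction $z$ is
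\begin{equation}\label{eq:hess}
\sum_P\big(\exp(g(P))+2\big)z(P)^2-2\sum_W z(W)^2=Q(z)-\sum_W z(W)^2 .
\end{equation}
If $z$ is free, this is nonnegative by minimality. A nonzero circulation is nonzero on some valley. Thus $Q$ is positive definite on the free circulations, which have codimension at most $R$.
\end{proof}

\paragraph{The Threads}
Contract each in-tree and out-tree to one vertex. Circulations on $S$ correspond bijectively to circulations on the contracted graph, whose edges are the valleys and the peaks. Each vertex is an end of exactly one peak. Let $U$ be the contracted graph with its peaks removed. Since $Q\le0$ on $Z(U)$, we have $\rank(U)\le R$.

A vertex that contains no terminal has degree at least two in $U$. If its degree is exactly two, then it is a single merge or split with three incident segments. Call a vertex a \emph{junction} if it contains a terminal or has degree at least three in $U$. In each component of $U$ that is a plain cycle, we also declare one vertex a junction.

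We have $\sum_v(\deg_U(v)-2)\le2\rank(U)\le2R$, and at most $R$ vertices contain terminals. So there are $O(R)$ junctions, and their total degree is $O(R)$. It follows that $U$ has $O(R)$ components, and that it decomposes into $O(R)$ \emph{threads}. These are undirected paths, possibly closed, that run between junctions and have no junction in their interior. It also follows that only $O(R)$ segments of $S$ lie in or touch the junctions.

\paragraph{The Special Peaks}
A peak $P$ is \emph{short} if both of its ends are interior to the same thread, at distance less than $8a_P$ along it. All other peaks are \emph{special}.

\begin{claim}\label{cl:special}
There are $O(\sqrt{RM})$ special peaks.
\end{claim}

\begin{proof}
Only $O(R)$ peaks have an end at a junction. For a power of two $B$, let $n_B$ count the other special peaks with $B/2<a_P\le B$. By \eqref{eq:budget}, $n_B=O(M/B)$. We will show that also $n_B=O(BR)$. Summing the smaller of the two bounds over $B$ then proves the claim.

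Discard the $O(BR)$ peaks that have an end within distance $4B$ of an end of its thread. Among the rest, choose a maximal family $\cL$ in which any two of the $2|\cL|$ ends are on different threads or at distance at least $4B$. The two ends of a single special peak already satisfy this condition. Each chosen peak excludes $O(B)$ others, so $n_B=O(B|\cL|+BR)$.

The ends of $\cL$ cut the threads into pieces. Each piece incident to such an end has at least $4B$ valleys; call these pieces \emph{long}. Let $z$ be a circulation on $U\cup\cL$. On each piece $\pi$, the absolute value of $z$ is a constant $s_\pi$. If $\pi,\pi'$ are the two pieces at the tail of $P\in\cL$, then $z(P)^2\le2s_\pi^2+2s_{\pi'}^2$. Each piece has two ends, so
$$\sum_{P\in\cL}a_P\,z(P)^2\le4B\sum_{\pi\text{ long}}s_\pi^2\le\sum_W z(W)^2 .$$
Hence $Q\le0$ on $Z(U\cup\cL)$. The dimension of this space is at least $|\cL|$ minus the number of components of $U$. Claim \ref{cl:index} now gives $|\cL|=O(R)$.
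\end{proof}

\paragraph{The Blocks}
A short peak \emph{covers} the valleys between its two ends. Call a valley \emph{thin} if at most $\beta$ short peaks cover it. By \eqref{eq:budget}, only $O(M/\beta)$ valleys are not thin.

Mark both ends of every special peak; this marks all junctions. The marked vertices cut the threads into $O(\sqrt{RM})$ runs. In each run that has at least two thin valleys, form a block from the vertices between the first thin valley and the last.

The boundary of a block consists of these two valleys and some peaks. Each such peak is short, since it has an unmarked end. It has exactly one end in the block, so it covers one of the two valleys. There are therefore at most $2\beta+2$ boundary segments.

An unmarked vertex outside the blocks is incident to a valley that is not thin. So there are $O(M/\beta+\sqrt{RM})$ vertices outside the blocks. The junctions account for $O(R)$ segments, and every other vertex accounts for three. This proves Lemma \ref{lem:narrow}. \qed

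\subsection{Collapsing}

Collapsing the blocks of Lemma \ref{lem:narrow} at once would divide the size by $\beta$, but would also multiply the load by $\beta$. We get a better exchange rate by narrowing the leftover part several times first.

\begin{lemma}\label{lem:collapse}
For every integer $q\ge1$ there is a constant $C_q$ with the following property. Let $\cQ,R,g_0,u,M$ be as in Lemma \ref{lem:narrow}, and suppose that $\beta\ge C_q$ and $M\ge R\beta^{(q+2)2^q}$. Then some $g\in\cQ$ has size at most $C_qM/\beta^q$ and load at most $4\beta u\lceil\ln(5M)\rceil^q$.
\end{lemma}

\begin{proof}
Let $D_0=\supp g_0$, $M_0=M$, and $R_0=R$. For a large absolute constant $C$, define
$$R_j=C\beta\sqrt{R_{j-1}M},\qquad M_j=CM_{j-1}/\beta+R_j .$$
Induction gives $R_j\le(C\beta)^2(R/M)^{2^{-j}}M$, which is at most $C^2M/\beta^q$ for $j\le q$. If $C_q$ is large enough, it follows that $M_j=O_q(M/\beta^j)$ and $R\le R_j\le M_j\le M$.

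For $j=1,\dots,q$, apply Lemma \ref{lem:narrow} to the current flow on $D_{j-1}$, with parameters $R_{j-1}$ and $M_{j-1}$. The flow on all other edges is held fixed. Then form $D_j$ from the new support in $D_{j-1}$ as follows. Delete the blocks, and every segment with both ends in blocks. Keep each remaining boundary segment, replacing its block end by a new terminal, and fix its flow from now on.

The blocks found in step $j$ have at most $R_j$ boundary segments in total. The network $D_j$ has size at most $M_j$ and at most $R_j$ terminals. Any circulation on $D_j$ is a circulation on the original network that vanishes on all fixed edges. So the restricted polytope is $R_j$-flexible, and the next step is legitimate. After $q$ steps, the load is at most $u'=u\lceil\ln(5M)\rceil^q$.

Now hold the flow fixed everywhere except on the segments that have both ends in the same block. Let $g$ be a vertex of the resulting sub-polytope of $\cQ$. The flow entering any block is at most $(2\beta+2)u'$. The network is acyclic, so $g$ has load at most $(2\beta+2)u'\le4\beta u'$.

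The part of $\supp g$ inside the blocks has rank at most $R$, since otherwise it would carry a nonzero free circulation. The rest of $\supp g$ consists of boundary segments and segments of $D_q$, and each of these adds at most one to the rank. Hence
$$\rank(\supp g)\le R+\sum_{j=1}^qR_j+M_q=O_q(M/\beta^q),$$
and \eqref{eq:size} completes the proof.
\end{proof}

\subsection{Uncrossing a Few Paths}

We now return to many commodities.

\begin{lemma}\label{lem:few}
For all $\eps>0$, any $N\le n$ valid paths of congestion $O(\log n)$ can be rerouted inside their union so that their congestion is $O(n^\eps)$ and there are $O(N^2n^\eps)$ distinct bundles.
\end{lemma}

\begin{proof}
We first pass to a network. For each edge $e$ used by the paths, create an edge $e^-\to e^+$ of the same length. Add a zero-length edge $e^+\to e'^-$ whenever some path uses $e'$ immediately after $e$. Give each path a private source and sink, attached by zero-length edges. The result is a network with at most $2n^2$ edges.

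The paths lift to this network with the same congestion. Any rerouting there projects back to a rerouting inside the original union. All edges of a segment have the same bundle, so it suffices to reduce the size of the union of the lifted paths.

Choose a constant $q\ge2$ with $6/(q-1)\le\eps/4$. Then choose $\delta>0$ with $\delta\,(2q+(q+2)2^q)\le\eps/4$, and let $\beta=n^\delta$. We work in rounds. At the start of a round, let $H$ be the union of the current paths, let $M$ be its size, and let $\Gamma\ge\log n$ bound the congestion. Let $f_0$ be the sum of the indicator vectors of the paths, and let $\cK$ be their flow polytope. Set
$$\tau=\frac{1}{\Gamma\beta^q},\qquad \cQ=\{g\ge0:\ \tau f_0+g\in\cK\}.$$
Every point $\tau f_0+g$ is at least $\tau$ on all of $H$. By Lemma \ref{lem:free}, $\cQ$ is $R$-flexible for some $R\ge2N$ with $R=O((N\Gamma\beta^q\log n)^2)$. If $M<R\beta^{(q+2)2^q}$, we stop.

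Otherwise, apply Lemma \ref{lem:collapse} to $g_0=(1-\tau)f_0$ with $u=\Gamma$, and sample new paths from $\tau f_0+g$. With high probability, their congestion is at most $\beta^2\Gamma$. A segment of $H$ outside $\supp g$ is used with probability at most $\tau\Gamma=\beta^{-q}$. So the expected rank of the new union is at most $(C_q+1)M/\beta^q$. By Markov's inequality and \eqref{eq:size}, with probability at least $1/2$ the new size is at most $M/\beta^{q-1}$ and the congestion bound holds. We resample until this happens.

There are at most $3/((q-1)\delta)$ rounds, so the final congestion bound is $\Gamma=O(n^{6/(q-1)}\log n)=O(n^{\eps/4}\log n)$. The stopping rule then gives
$$M=O\left(N^2\,\Gamma^2\,\beta^{2q+(q+2)2^q}\log^2n\right)=O(N^2n^\eps).\qedhere$$
\end{proof}

\subsection{Path Packing in Groups}

For $N>\sqrt n$, we first arrange that different groups of paths rarely share an edge. This step works in the original graph, where there are only $n$ conservation constraints per group.

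\begin{lemma}\label{lem:group}
Let $\eps>0$. Suppose $N\le n^3$ valid paths of congestion $O(\log n)$ are divided into $J$ groups of at most $\lceil\sqrt n\rceil$ paths each. They can be rerouted, with congestion $O(\log n)$, so that only $O(Jn^{1+\eps})$ edges are used by more than one group.
\end{lemma}

\begin{proof}
Let $d(e)$ be the number of groups that use $e$, and let $Y=\sum_e\max\{0,d(e)-1\}$. Initially $Y\le n^4$. Set $\delta=\eps/3$. We again work in rounds.

Let $\Gamma=\Theta(\log n)$ bound the current congestion, and let $\tau=1/(\Gamma n^\delta)$. Let $f_j^0$ be the sum of the indicator vectors of group $j$, and let $\cK_j$ be its flow polytope. Take a vertex $(f_1,\dots,f_J)$ of the nonempty polytope
$$f_j\in\cK_j,\qquad f_j\ge\tau f^0_j,\qquad \sum_jf_j(e)\le\Gamma\ \text{ for all }e.$$
Let $E_j=\{e:f_j(e)>\tau f_j^0(e)\}$.

The circulations supported on $E_j$ have dimension at least $|E_j|-n$. By Lemma \ref{lem:free}, those that are free in $\cK_j$ have dimension at least $|E_j|-n-R$, where $R=O(n^{1+2\delta}\log^4n)$. Consider tuples $(z_1,\dots,z_J)$ of such circulations. The condition $\sum_jz_j=0$ imposes at most $|\bigcup_jE_j|$ linear constraints, and any solution is free at our vertex. So there is no nonzero solution, and
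$$\sum_j|E_j|-\Big|\bigcup_jE_j\Big|\le J(n+R).$$

Now sample each group from its $f_j$. With high probability the congestion is $O(\Gamma)$. Only edges that were shared before the round can be shared after it, and there are at most $Y$ of them. On such an edge $e$, the expected number of groups $j$ that use $e$ although $e\notin E_j$ is at most $\tau\Gamma=n^{-\delta}$. Hence the new value $Y'$ satisfies
$$\mathbb E[Y']\le J(n+R)+n^{-\delta}Y .$$
We resample until the congestion is $O(\Gamma)$ and $Y'$ is at most four times this bound. After $O(1/\delta)$ rounds, we have $Y=O(J(n+R))=O(Jn^{1+\eps})$, and the congestion has grown by a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncross}]
If $N\le\sqrt n$, use Lemma \ref{lem:few}. Otherwise, form $J=O(N/\sqrt n)$ groups and apply Lemma \ref{lem:group}. Then apply Lemma \ref{lem:few} to each group separately, which keeps each group inside its own union.

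Each edge is used by $O(\log n)$ groups, so the total congestion is $O(n^\eps\log n)$. The shared edges contribute $O(Jn^{1+\eps})$ bundles. The other edges contribute $O(n^{1+\eps})$ bundles per group. The total is $O(N\sqrt n\cdot n^\eps)$, and rescaling $\eps$ gives the theorem.
\end{proof}

\subsection{Rounding}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $F>0$, and so $1\le F\le n^2$. Solve the relaxation and draw $N=\lceil F\ln n\rceil$ paths independently, with probabilities proportional to their weights. With high probability, each edge and each demand pair receives $O(\log n)$ of them. Reroute these paths using Theorem \ref{thm:uncross}.

A \emph{resource} is either a bundle or the set of paths that serve one demand pair. There are at most $K$ resources, where $K\ge N$ and $K=O(N\min\{N,\sqrt n\}\,n^\eps)$. Each has at most $\Gamma=O(n^\eps)$ members. Keep each path independently with probability
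$$p=\left(\frac{N}{2K\Gamma^{c+1}}\right)^{1/c}.$$
For every set of $c+1$ kept paths that lie in a common resource, delete one of them. The expected number of survivors is at least $pN-K(p\Gamma)^{c+1}=pN/2$.

The survivors have congestion at most $c$, and at most $c$ of them serve any one pair. Keeping one path per pair leaves, in expectation,
$$\frac{pN}{2c}=\Omega\left(\frac{N}{\min\{N,\sqrt n\}^{1/c}\cdot n^{3\eps}}\right)$$
routed pairs. This expression is nondecreasing in $N$, and $N\ge F$. Rescaling $\eps$ and taking the best of polynomially many trials completes the proof.
\end{proof}

\section{Lower Bounds for the Flow Relaxation}

We next prove Theorem \ref{thm:gap}. We start from a graph in which convexity forces each pair onto a unique path, as in \cite{Beh46,Hes03,CE06}. We then replace each node by a small gadget without disturbing uniqueness, as in the obstacle product of Abboud and Bodwin \cite{AB17}. Random collisions among canonical paths are also the source of the gap in \cite{CGKT07}.

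\paragraph{The Outer Graph}
Let $D\ge2(c+1)$ be a multiple of $c+1$, and let $\ell=\lceil CD^c\ln D\rceil$ for a large constant $C=C(c)$. The nodes are the pairs $(t,x)$ with $0\le t\le\ell$ and $x\in X$. For each $t<\ell$ and $a\in\{1,\dots,D\}$, there is an edge from $(t,x)$ to $(t+1,x+\sigma_a)$. We use two versions:
\begin{itemize}
\item $X=\mathbb Z_{\ell D+1}$ and $\sigma_a=a$, and the edge has length $a^2$;
\item $X=\mathbb Z_{\ell D+1}\times\mathbb Z_{\ell D^2+1}$ and $\sigma_a=(a,a^2)$, and the edge has length zero.
\end{itemize}
A \emph{line} is a path from layer $0$ to layer $\ell$ that uses the same $a$ at every step. There are $D|X|$ lines. Each node lies on $D$ of them, and each edge lies on one. The demand pairs are the endpoints of the lines.

Each line is the only valid path for its pair. Indeed, the moduli are large enough that any path with the same endpoints and steps $a_1,\dots,a_\ell$ has $\sum_ta_t=\ell a$. By strict convexity, $\sum_ta_t^2>\ell a^2$ unless every $a_t$ equals $a$. In the first version, this makes any other path longer. In the second, it makes any other path miss the endpoint.

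\paragraph{The Inner Graphs}
At each node in layers $1,\dots,\ell-1$, independently partition its $D$ lines at random into classes of size $c+1$. Replace the node by one zero-length edge per class. Attach the incoming and outgoing edge of each line to the tail and head of the edge of its class.

A path in the new graph is determined by the outer edges it uses, and these form a path in the outer graph. So the lines are still the only valid paths. Giving each line weight $1/(c+1)$ shows that $F\ge D|X|/(c+1)$.

\begin{claim}
With positive probability, every set $I$ of $2(c+1)|X|$ lines contains a whole class.
\end{claim}

\begin{proof}
Fix $I$, and consider a node that lies on $j$ lines of $I$. Repeatedly expose the class of a line of $I$ that has not yet been placed. Before each of the first $\lfloor j/(c+1)\rfloor$ exposures, at least $c+1$ lines of $I$ remain. So each of these exposures gives a class inside $I$ with conditional probability at least $D^{-c}$.

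The nodes of one layer supply at least $|I|/(c+1)-|X|=|X|$ such exposures. Thus $I$ contains no class with probability at most $\exp(-(\ell-1)|X|D^{-c})$. There are at most $(eD)^{2(c+1)|X|}$ choices of $I$, so a union bound applies when $C$ is large.
\end{proof}

A routing with congestion $c$ cannot contain a whole class, so it serves fewer than $2(c+1)|X|=O(F/D)$ pairs. The graph has $n=\Theta(\ell|X|D)$ nodes. This is $D^{2c+2+o(1)}$ in the first version and $D^{3c+4+o(1)}$ in the second, which proves Theorem \ref{thm:gap}. \qed

\section{Conclusion}

We have shown that the $n^{1/c}$ bound of randomized rounding is not the truth in DAGs. After uncrossing, the paths behave as though they had only $\sqrt n$ edges each. For shortest path routing this is, to first order, all that the flow relaxation can deliver. Several questions remain.

\paragraph{The exact exponent}
For unrestricted paths in DAGs, the gap exponent lies between $1/(3c+4)$ and $1/(2c)$. Our algorithm preserves shortest paths, so Theorem \ref{thm:gap} shows that a substantial improvement must use the freedom to take longer ones. It would also be interesting to turn either gap into a hardness result with the same exponent.

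\paragraph{Graphs with cycles}
Lemma \ref{lem:free} uses the fact that two paths in a DAG visit their common nodes in the same order. In a general digraph they may meet many times in opposite orders. We do not know whether Theorem \ref{thm:main} holds there.

\appendix

\section{Multicommodity flows with many free directions}\label{app:free}

Here we prove Lemma \ref{lem:free}. We cover $H$ by a few flow paths, and then generate almost all circulations by exchanging flow between pairs of them.

\paragraph{The Cover}
Write $f$ as a weighted sum of $s$ valid paths, each assigned to its commodity, with total weight $N$. Ignore the paths of weight less than $w=\tau/(2s)$. Every edge still carries weight at least $\tau/2$. So, for any set of edges, some remaining path contains at least a $\tau/(2N)$ fraction of that set. Choosing greedily, we obtain paths $A_1,\dots,A_r$, each of weight at least $w$, that cover $H$, with $r\le\lceil(2N/\tau)\ln(2|E(H)|)\rceil$.

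\paragraph{The Exchanges}
If $A_a$ and $A_b$ intersect, then by acyclicity they have the same first common node $u_{ab}=u_{ba}$. For any common node $v$, let
$$\Delta_{abv}=\mathbf 1_{A_a[u_{ab},v]}-\mathbf 1_{A_b[u_{ab},v]}.$$
Both subpaths are shortest, so substituting either for the other keeps a path valid. Making the substitution on weight $w$ of $A_b$, or of $A_a$, shows that $f\pm w\Delta_{abv}\in\cK$. Thus every $\Delta_{abv}$ is free.

\paragraph{The Span}
Assign each edge and each node of $H$ to one covering path that contains it, called its \emph{owner}. For $z\in Z(H)$, let $z^a$ be the restriction of $z$ to the edges owned by $A_a$, and let $d_a(v)$ be the net inflow of $z^a$ at $v$. Then $\sum_ad_a(v)=0$, and $d_a(v)=0$ unless $v\in A_a$. Let $V_{ab}$ be the set of nodes of $A_a$ owned by $A_b$. Impose the following linear constraints, of which there are fewer than $r^2$:
\begin{equation}\label{eq:cons}
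\sum_{v\in V_{ab}}d_a(v)=0\qquad\text{for all }a\ne b .
\end{equation}
We claim that every $z$ satisfying \eqref{eq:cons} equals
\begin{equation}\label{eq:expand}
\sum_{a\ne b}\ \sum_{v\in V_{ab}}d_a(v)\,\Delta_{abv},
\end{equation}
and is therefore free.

Collect the terms of \eqref{eq:expand} that are subpaths of $A_a$:
$$y^a=\sum_{b\ne a}\left(\sum_{v\in V_{ab}}d_a(v)\mathbf 1_{A_a[u_{ab},v]}-\sum_{v\in V_{ba}}d_b(v)\mathbf 1_{A_a[u_{ab},v]}\right).$$
We compute the net inflow of $y^a$. By \eqref{eq:cons}, the contributions from the starting points $u_{ab}$ cancel. At a node $v$ of $A_a$ with a different owner, the net inflow is thus $d_a(v)$. At a node owned by $A_a$, it is $-\sum_{b\ne a}d_b(v)=d_a(v)$. So $y^a$ and $z^a$ are supported on the same path and have the same net inflows, which forces $y^a=z^a$. Summing over $a$ proves the claim and the lemma. \qed

The coefficients in \eqref{eq:expand} have total absolute value at most $2\|z\|_1$. By convexity, $f\pm\eta z\in\cK$ whenever $\eta\le w/(2\|z\|_1)$.

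\section{Running time}\label{app:time}

The flow polytope is the projection of a polytope with a polynomial-size description: one unit flow per commodity, on the edges that lie on its valid paths. All our other polytopes add bounds and equalities to this description. We can therefore find a vertex by lexicographic linear programming, and we can find path decompositions with polynomially many paths. Each resampling step succeeds with constant probability.

The only remaining step is the minimization in Lemma \ref{lem:narrow}. Its proof uses just two facts about $g$: that $\Psi_S(g)\le5M$, and that $Q$ is positive definite on a subspace of codimension at most $R$. It is unaffected if each $a_P$ is replaced by an integer between $\exp(g(P))+2$ and $\exp(g(P))+4$. We obtain these two facts by descent from $g_0$.

At the current $g$, with $S=\supp g$, compute the subspace of $Z(S)$ given by \eqref{eq:cons}. If $Q$ is positive definite there, stop. Otherwise, linear algebra finds a $z$ in this subspace with $\|z\|_\infty=1$ and $Q(z)\le0$. Since the non-valley edges form a forest, $1\le\sum_W|z(W)|$. So, by \eqref{eq:hess}, the second derivative of $\Psi_S$ along $z$ is at most $-1/|E(S)|$. The third derivative is polynomially bounded near $g$, because $\exp(g(P))\le5M$. By the last remark of Appendix \ref{app:free}, a step of inverse polynomial length along $\pm z$ is feasible unless some edge of $S$ reaches zero first.

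Choose the sign for which the first derivative is nonpositive, up to an exponentially small error. Then either the potential falls by an inverse polynomial amount, or the support shrinks while the potential rises only negligibly. The latter happens at most once per edge. So there are polynomially many steps, and the potential, which starts below $4M$, stays below $5M$.

To control bit lengths, fix a grid whose inverse polynomial mesh is much finer than the gain per step. After each step, replace $g$ by a vertex of the polytope of feasible flows that lie in the same grid cell and vanish outside $\supp g$. This raises the potential only negligibly, and it restores polynomial bit length. The values held fixed come from at most $q$ earlier descents in the same round, and each round starts from integer data. Hence the whole algorithm runs in polynomial time.

\end{document}
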